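\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LR}{\mathcal{L}^+_R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[A short proof of quantifier bounding]{A short proof of quantifier bounding in parametric Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a ring of integer-valued functions of a parameter. Goodrick proved that in Presburger arithmetic with multiplication and divisibility by the elements of $R$, every formula is equivalent to one whose quantifiers are bounded by elements of $R$. We prove this in about a page, using one estimate for a witness of least absolute value and one change of variable. No Boolean or prenex normal form is needed, and there is no case distinction on the parameter. The argument also shows that the quantifier prefix of a formula can be preserved.
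\end{abstract}

\maketitle

\section{Introduction}

This note is about sets of integer points that depend on a parameter through the coefficients of their defining inequalities. The basic example comes from Woods \cite{woods}.

\begin{definition}
A sequence of sets $S_t\subseteq\Z^d$, $t\in\N$, is a \emph{parametric Presburger family} if it is defined by a single first-order formula, built from linear inequalities with coefficients in $\Z[t]$, in which $t$ is never quantified.
\end{definition}

Bogart, Goodrick and Woods \cite{BGW} showed that if the sets in such a family are finite, then $|S_t|$ is eventually a quasi-polynomial. Their first step is to bound every quantifier by a polynomial in $t$. Goodrick \cite{goodrick} carried out that step in the following generality.

\begin{definition}
Let $X$ be a nonempty set, and let $R$ be a ring of functions $X\to\Z$ containing the constants. The language $\LR$ consists of $0,1,+,-,<$ and, for each $\alpha\in R$, a unary function $x\mapsto\alpha x$ and a unary predicate $D_\alpha$ for divisibility by $\alpha$. We call $\alpha$ the \emph{modulus} of $D_\alpha$.
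\end{definition}

Our purpose is to give a simpler proof of his main result.

\begin{thm}[{\cite[Theorem 1.4]{goodrick}}]
\label{main}
Each $\LR$-formula has a logical equivalent in $\LR$ all of whose quantifiers are $R$-bounded.
\end{thm}

The idea is as follows. Take a witness for $\exists y\,\varphi$ of least absolute value, and move it towards $0$ by a common period of the divisibility conditions. Either there is no room to do so, or some linear term of $\varphi$ changes sign. In both cases a linear expression in $y$ is small, and we quantify over the value of that expression instead of over $y$.

Since this trades one variable for one variable, it gives a refinement that we have not seen stated elsewhere.

\begin{thm}
\label{prefix}
Let $\theta$ be a quantifier-free $\LR$-formula and let $Q_1,\dots,Q_n\in\{\exists,\forall\}$. Then $Q_1y_1\cdots Q_ny_n\,\theta$ is logically equivalent to
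\[
(Q_1u_1\in[0,\gamma_1])\cdots(Q_nu_n\in[0,\gamma_n])\ \theta'
\]
for some quantifier-free $\LR$-formula $\theta'$ and some nonnegative $\gamma_1,\dots,\gamma_n\in R$.
\end{thm}

We also recover the second result of \cite{goodrick}, which is likewise used in \cite{BGW}.

\begin{thm}[{\cite[Theorem 1.5]{goodrick}}]
\label{criterion}
Suppose that an $\LR$-formula has only constant moduli, and never multiplies a term containing a quantified variable by a nonconstant element of $R$. Then it is logically equivalent to a quantifier-free $\LR$-formula with only constant moduli.
\end{thm}

Section 2 contains the definitions and a comparison with earlier proofs. The proofs are in Section 3, and they use no outside results.

\section{$R$-parametric formulas and $R$-bounded quantifiers}

Our conventions are those of \cite{goodrick}. All formulas are first-order $\LR$-formulas, and all variables range over $\Z$.

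\begin{definition}
A formula is evaluated \emph{at a parameter} $t\in X$ by reading each $\alpha\in R$ as the integer $\alpha(t)$. Here $D_\alpha(x)$ holds if and only if $\alpha(t)\neq0$ and $\alpha(t)$ divides $x$. Two formulas are \emph{logically equivalent} if they have the same truth value for every $t\in X$ and all values of their free variables.
\end{definition}

Once $t$ has been fixed, we write $\alpha$ for $\alpha(t)$.

\begin{definition}
For $\gamma\in R$, the \emph{$R$-bounded quantifiers} $(\exists z\in[0,\gamma])\,\psi$ and $(\forall z\in[0,\gamma])\,\psi$ stand for
\[
\exists z\,[0\le z\le\gamma\wedge\psi]\qquad\text{and}\qquad\forall z\,[0\le z\le\gamma\rightarrow\psi].
\]
A formula is \emph{bounded} if it is built from atomic formulas, called its \emph{atoms}, by Boolean connectives and $R$-bounded quantifiers. The conditions $0\le z\le\gamma$ belong to the quantifiers and are not counted as atoms.
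\end{definition}

When $R$ consists of the constants, bounded quantifiers are finite disjunctions and conjunctions, so Theorem~\ref{main} contains Presburger's quantifier elimination theorem. The next example shows why the classical proofs do not carry over word for word.

\begin{example}
\label{noperiod}
Let $X=\N$ and $R=\Z[t]$. If $P\in R$ and $t$ divides $P(t)$ for all $t\ge1$, then every such $t$ divides $P(0)$, so $P(0)=0$. Thus no nowhere vanishing element of $R$ is a period of the condition $D_t(y)$ for every $t$.
\end{example}

\subsection{Comparison with previous work}

Goodrick \cite{goodrick} follows Cooper's algorithm \cite{cooper}. He pushes negations inward and gives $y$ the same coefficient in every atom, with one case for each subset of the coefficients that may vanish. His output formula names a period, so in view of Example~\ref{noperiod} he splits again, according to the signs of the moduli. He also needs an auxiliary formula $\varphi_{-\infty}$ for very negative $y$, and a recursively defined family $\mathcal{B}_t$ of lower bounds, which he enumerates with new copies of the bounded quantifiers already present. None of these constructions occurs below.

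The closest earlier proofs are those of Weispfenning \cite{weis90,weis97} and of Lasaruk and Sturm \cite{LS}. Ours is a test-point argument like theirs, and it borrows the following ideas.
\begin{itemize}
\item Shifting a witness by a period until an inequality changes goes back to Cooper, and appears in \cite[Lemma 3.7]{goodrick}.
\item Weispfenning takes the value of a linear term as a new bounded variable, without first equalizing coefficients. He also enlarges its range to allow for earlier bounded variables.
\item Lasaruk and Sturm handle unknown signs with squares. They clear a denominator $a$ by multiplying by $a^2$, they estimate a modulus $m$ by $m^2+1$, and they include $0$ as a test point. Lemma~\ref{subst} is their virtual substitution.
\end{itemize}

Weispfenning's theorem requires the scalars to be closed under maxima and least common multiples, so it does not give Theorem~\ref{main} as it stands. Lasaruk and Sturm work with positive prenex formulas and develop a theory of parametric elimination sets. Their test points carry copies of the inner bounded quantifiers, and the range of a new variable is given by a formula that may involve other variables. Theorem~\ref{main} follows after a translation into their language and back, which is sketched in \cite[\S2.1]{goodrick}. (Our account of \cite{weis90,weis97,LS} rests on that section and, for the finer details, on recollection of those papers. No proof below depends on it.)

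The simplification here comes from Lemma~\ref{small}, which checks the test points directly for an arbitrary bounded formula. Its proof asks only whether some atom changes truth value. It does not matter in which direction the atom changes or which quantifiers lie above it, so no normal form is needed. Minimizing $|y|$ leaves no case at infinity. The period and the values of the inner variables enter only through one estimate, so the output never has to name them, and its new quantifiers already have the form required by Theorem~\ref{main}.

We mention two other results. Glivick\'y and Pudl\'ak \cite{GP} report a theorem of Glivick\'y on elimination down to bounded formulas in axiomatic theories with several scalars; we have not seen its proof. For $R=\Z[t]$, Mansutti and Starchak \cite{MS} eliminate quantifiers entirely after adding integer division functions, as conjectured in \cite{goodrick}. Their procedure includes a bounding step for existential blocks, based on fraction-free Gaussian elimination and designed for low complexity. We make no claims about complexity.

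\section{Proofs of Theorems~\ref{main}, \ref{prefix} and \ref{criterion}}

Fix a bounded formula $\varphi(\overline{x},y)$. We will write down a bounded equivalent of $\exists y\,\varphi$.

Rename the quantified variables of $\varphi$ as $z_1,\dots,z_n$, distinct from each other and from $\overline{x},y$, and let $[0,\gamma_j]$ be the range of $z_j$. After collecting terms, the $i$th atom of $\varphi$ reads $\tau_i=0$, $\tau_i>0$ or $D_m(\tau_i)$, where
\[
\tau_i=a_iy+s_i+\sum_{j=1}^n c_{ij}z_j\qquad(1\le i\le k).
\]
Here $a_i,c_{ij}\in R$, and $s_i$ is a term with no variables other than $\overline{x}$. Put $a_0=1$ and $s_0=0$. Let $M$ be the set of moduli in $\varphi$, and define $\mu,\beta\in R$ by
\[
\mu=\prod_{m\in M}(1+m^2),\qquad
\beta=\mu\sum_{i=0}^k a_i^2+\sum_{i=1}^k\sum_{j=1}^n(c_{ij}\gamma_j)^2 .
\]

\begin{lem}
\label{small}
Fix $t$ and values of $\overline{x}$. If $y$ is an integer of least absolute value satisfying $\varphi(\overline{x},y)$, then for some $i\in\{0,\dots,k\}$,
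\[
a_i\neq0\qquad\text{and}\qquad|a_iy+s_i|\le\beta .
\]
\end{lem}

\begin{proof}
Let $p=\prod_{m\in M}\max(1,|m|)$, so that $1\le p\le\mu\le\beta$. If $|y|\le p$, take $i=0$. Otherwise choose $y'=y\pm p$ with $|y'|<|y|$. Then $\varphi$ holds at $y$ and fails at $y'$.

It follows that some atom, say the $i$th, has different truth values at $(y,\overline{z})$ and $(y',\overline{z})$ for some $\overline{z}$ in the box given by $|z_j|\le|\gamma_j|$, $1\le j\le n$. Indeed, agreement throughout this nonempty box is preserved by the connectives and bounded quantifiers of $\varphi$.

This atom is not $D_m(\tau_i)$, because either $m$ divides $p$, or $m=0$ and $D_m$ is always false. So it is $\tau_i=0$ or $\tau_i>0$. The two values of $\tau_i$ are therefore distinct, and $0$ lies in the closed interval between them. This interval has length $|a_i|p$. Hence $a_i\neq0$ and $|\tau_i(y,\overline{z})|\le|a_i|p$. Since $|e|\le e^2$ for every integer $e$,
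\[
|a_iy+s_i|\le|a_i|p+\sum_{j=1}^n|c_{ij}\gamma_j|\le\beta.\qedhere
\]
\end{proof}

We now take the small quantity $a_iy+s_i$ as a new variable. Let $a\in R$, and let $w$ be a term containing none of $y,z_1,\dots,z_n$. Form $\varphi[w/a]$ from $\varphi$ by replacing each modulus $m$ by $a^2m$, and each $\tau_i$ by
\[
a\,a_iw+a^2\Bigl(s_i+\sum_{j=1}^n c_{ij}z_j\Bigr).
\]
This is a bounded formula with the same quantifiers as $\varphi$, and $y$ does not occur in it.

\begin{lem}
\label{subst}
Fix $t$ and values of the free variables. If $a\neq0$ and $ay=w$, then $\varphi[w/a]$ and $\varphi(\overline{x},y)$ have the same truth value.
\end{lem}

\begin{proof}
For all $\overline{z}$, the term replacing $\tau_i$ has the value $a^2\tau_i$. Since $a^2>0$, it has the same sign as $\tau_i$, and $D_{a^2m}(a^2\tau_i)$ holds exactly when $D_m(\tau_i)$ does. So every atom keeps its truth value.
\end{proof}

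\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ be a new variable, and put $w_i=u-\beta-s_i$. We claim that $\exists y\,\varphi$ is logically equivalent to the bounded formula
\begin{equation}
\label{star}
\tag{$\star$}
\bigvee_{i=0}^k\ (\exists u\in[0,2\beta])\ \bigl[\,D_{a_i}(w_i)\wedge\varphi[w_i/a_i]\,\bigr].
\end{equation}

Fix $t$ and $\overline{x}$. If the bracket holds for some $i$ and $u$, then $a_i\neq0$ and $y=w_i/a_i$ is an integer, which satisfies $\varphi$ by Lemma~\ref{subst}. Conversely, if $\exists y\,\varphi$ holds, take $y$ and $i$ as in Lemma~\ref{small} and put $u=a_iy+s_i+\beta$. Then $0\le u\le2\beta$, $a_i\neq0$ and $w_i=a_iy$, so the bracket holds by Lemma~\ref{subst}. This proves the claim.

Thus the formulas that have a bounded equivalent are closed under $\exists$. They include the atomic formulas and are closed under the connectives, so they include all formulas.
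\end{proof}

\subsection{Proof of Theorem~\ref{prefix}}

We use induction on the length of the prefix, the empty prefix being trivial. Negation exchanges $\exists$ and $\forall$ on both sides of the statement, so we may assume that $Q_1$ is $\exists$. By the inductive hypothesis, the formula is equivalent to $\exists y\,\varphi$, where $\varphi$ consists of a bounded prefix $\mathbf{Q}$ of the required kind followed by a quantifier-free formula.

Each $\varphi[w_i/a_i]$ has the same prefix $\mathbf{Q}$. The ranges in $\mathbf{Q}$ are nonempty, so the conjunct $D_{a_i}(w_i)$ can be moved inside it. In the $i$th disjunct of \eqref{star}, shift $u$ so that it ranges over $I_i=i(2\beta+1)+[0,2\beta]$. Then \eqref{star} becomes $\bigvee_i(\exists u\in I_i)\,\mathbf{Q}\,\chi_i$, with each $\chi_i$ quantifier-free. The sets $I_0,\dots,I_k$ partition the integers in $[0,\gamma]$, where $\gamma=k(2\beta+1)+2\beta$ is a nonnegative element of $R$. Since each $u\in[0,\gamma]$ lies in exactly one $I_i$, the formula is equivalent to
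\[
(\exists u\in[0,\gamma])\ \mathbf{Q}\ \bigvee_{i=0}^k\,(u\in I_i\wedge\chi_i),
\]
which has the required form. \qed

\subsection{Proof of Theorem~\ref{criterion}}

Rename the quantified variables so that none of them also occurs free, and let $Y$ be the set of them. Call a formula \emph{tame} if its moduli are constant and, after collecting terms, every variable in $Y$ has only constant coefficients. The given formula is tame. Working from the inside out, it suffices to show that if $\varphi$ is tame and quantifier-free and $y\in Y$, then $\exists y\,\varphi$ has a tame quantifier-free equivalent.

For such a $\varphi$ there are no variables $z_j$, and the moduli and the $a_i$ are constant. So $\beta$ is constant, and each quantifier in \eqref{star} can be written out as a finite disjunction. The moduli of the resulting formula are the constants $a_i$ and $a_i^2m$, and its terms are integer linear combinations of $1,s_1,\dots,s_k$. Hence it is tame. \qed

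\end{document}
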